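\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\mathbb{Z}/n}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\core}{core}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
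\newtheorem{rem}[theo]{Remark}

\title{Cohomology and monodromy of arbitrary semi-algebraic subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $k$ be a non-Archimedean field and $\X$ a separated scheme of finite type over a $k$-affinoid algebra, with $\dim\X^{an}=d$. F.~Martin proved that the compactly supported $\ell$-adic cohomology of a locally closed semi-algebraic subset of $\X^{an}$ is finite dimensional. We prove finiteness, vanishing above degree $2d$ and the K\"unneth formula for \emph{every} semi-algebraic subset, both with and without supports, with bounds independent of $\ell$. We also show that one open subgroup of the inertia group acts unipotently on $H^i$, with exponent $\min(i,2d-i)+1$, for all coefficients prime to the residue characteristic. This exponent is optimal for all $i$ and $d$. No assumption is made on the characteristic or the valuation of $k$.
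\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a complete non-Archimedean field, with residue field $\tilde k$, absolute Galois group $G_k$ and inertia group $I_k$. Throughout, $n$ is a positive integer and $\ell$ a prime, both invertible in $\tilde k$. Let $\A$ be a $k$-affinoid algebra, for instance $\A=k$, and $\X$ a separated $\A$-scheme of finite type. A subset $U\subset\X^{an}$ is \emph{semi-algebraic} if, over each affine open of $\X$, it is defined by a finite Boolean combination of conditions $|f|\le\lambda|g|$, with $f,g$ regular and $\lambda>0$. We write $\ov U$ for its preimage over the completed algebraic closure $\widehat{k^a}$.

Berkovich's theory of germs attaches \'etale cohomology groups to $\ov U$. When $U$ is locally closed, Martin \cite[Theorem 5.14]{Mar} proved that the groups $H^i_c(\ov U,\Ql)$ are finite dimensional continuous representations of $G_k$ which satisfy the K\"unneth formula. This was used in \cite{HL15}. However, local closedness is not preserved by unions, complements or images: it already fails for the image of $(x,y)\mapsto(x,xy)$. We remove this hypothesis, we treat cohomology without supports as well, and we describe the action of inertia. The symbol $H^i_?$ stands for either $H^i$ or $H^i_c$.

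\begin{theor}\textbf{\ref{main}}
Let $U$ be any semi-algebraic subset of $\X^{an}$, and let $d=\dim\X^{an}$. There are an integer $B$ and an open subgroup $J\subset I_k$, independent of $n$ and $\ell$, such that the following holds.
\begin{enumerate}
\item The group $H^i_?(\ov U,\Zn)$ has order at most $n^B$, and $H^i_?(\ov U,\Ql)$ has dimension at most $B$. The action of $G_k$ on them is continuous, and they vanish for $i>2d$.
\item Let $0\le i\le 2d$ and $h=\min(i,2d-i)$. For $\sigma_0,\dots,\sigma_h\in J$ and $\Lambda=\Zn$, $\Zl$ or $\Ql$,
\[(\sigma_0-1)\cdots(\sigma_h-1)=0\quad\text{on } H^i_?(\ov U,\Lambda).\]
\item If $V$ is a second semi-algebraic set, the external product is an isomorphism of Galois modules
\[\bigoplus_{i+j=q}H^i_?(\ov U,\Ql)\otimes H^j_?(\ov V,\Ql)\simeq H^q_?(\ov{U\times V},\Ql).\]
\end{enumerate}
\end{theor}

The theorem also holds for locally semianalytic subsets of compact good analytic spaces. The number of factors in (2) is optimal for all $i$ and $d$ (Remark \ref{optimal}). The remaining assertion of Martin's theorem, the open--closed long exact sequence, is false without local closedness (Remark \ref{noLES}).

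The proof writes $U$ as the preimage of a real semi-algebraic set under a map $\tau$ built from absolute values of functions. We call such maps \emph{semianalytic} (Definition \ref{defmap}). Cohomology varies tamely along them:

\begin{theor}\textbf{\ref{constr}}
Let $X$ be a compact good $k$-analytic space and $\tau:X\to\R^N$ a semianalytic map. There are a finite real semi-algebraic partition of $\R^N$ and an integer $B$ such that, for all $q$ and $n$, the $q$-th direct image of $\Zn$ under $\ov X_{\text{\'et}}\to\R^N$ is locally constant on each piece, with stalks of order at most $n^B$.
\end{theor}

Let us compare these statements with earlier work. Finiteness for compact analytic spaces is due to Berkovich \cite{Ber15}. The tameness results of \cite{HL16} and \cite{CEY} for definable sets concern topology rather than \'etale cohomology. The cohomology of small tubes around a closed analytic subspace was computed by Huber \cite[Theorem 3.6]{Hub98} in characteristic zero for fixed $n$, and by Ito \cite{Ito}, uniformly in $n$, for algebraizable spaces. For affinoid spaces, Theorem \ref{constr} removes these restrictions (Corollary \ref{tubes}).

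For algebraic varieties over a discretely valued field, statements such as (2) go back to Grothendieck, and uniform versions rest on de Jong's alterations; see \cite[6.3.2]{Bert}, and \cite{Ill} for the work of Gabber and Illusie. The closest analytic result is due to Hansen and Zavyalov \cite{HZ}. For quasi-compact quasi-separated rigid spaces over a discretely valued field of mixed characteristic, they obtain $(\sigma-1)^{i+1}=0$ on $H^i$, uniformly in $\ell$. For compact good spaces, (2) lowers this exponent whenever $i>d$, and it holds over every non-Archimedean field.

As in \cite{Ber15}, we prove finiteness by combining Gabber's local uniformization with cohomological descent. We also use Temkin's altered local uniformization \cite{Tem}. Descent does not control the length of the resulting filtrations in terms of $d$. For (2) we use instead a tower of semianalytic maps with images of dimension at most $d$, and a trace argument showing that a multiple of $\sigma-1$ shifts their Leray filtrations.

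\subsection*{Notations}
Analytic spaces are Hausdorff Berkovich spaces, and $\DD^r$ is the closed unit polydisc. A space is \emph{good} if each point has an affinoid neighbourhood. We call it \emph{strict} if each point has a strictly affinoid neighbourhood. For a tuple $f=(f_1,\dots,f_s)$ of functions, $|f|$ is the map $(|f_1|,\dots,|f_s|)$ to $\R_+^s$.

\subsubsection*{Cohomology of subsets}
For any subset $S$ of a $k$-analytic space $X$, we let $H^q(\ov S,\Zn)$ be the cohomology of the \'etale site of the germ $(\ov X,\ov S)$ \cite[3.4]{Ber93}. The groups $H^q_c(\ov S,\Zn)$ are given by the derived functors of sections with compact support \cite[5.1]{Ber93}. These groups are unchanged if $X$ is replaced by an analytic domain or a closed analytic subspace containing $S$ \cite[4.3.4]{Ber93}. As in \cite{Mar}, we set
\[H^q_?(\ov S,\Zl)=\varprojlim_m H^q_?(\ov S,\Z/\ell^m),\qquad H^q_?(\ov S,\Ql)=H^q_?(\ov S,\Zl)\otimes_{\Zl}\Ql .\]

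\subsubsection*{Locally closed subsets}
We use two facts about locally closed subsets $S\subset X$. Neither requires semi-algebraicity.
\begin{itemize}
\item[(M1)] $H^q_c(\ov S,\Zn)$ is a discrete $G_k$-module, and it vanishes for $q>2\dim X$ \cite[5.1, 5.3]{Mar}.
\item[(M2)] The K\"unneth formula holds for $H_c^*$ with coefficients in $\Z/\ell$. It holds with coefficients in $\Ql$ if both factors have finite cohomology modulo each $\ell^m$ \cite[5.9, 5.13]{Mar}.
\end{itemize}

\subsubsection*{Proper base change}
For topological spaces, this refers to \cite[Tag 09V6]{Stacks}. It applies to every separated closed map with compact fibres, and needs no local compactness.

\section{Semianalytic maps and semi-algebraic sets}

\begin{defi}\label{defmap}
Let $X$ be a good $k$-analytic space. A map $\tau:X\to\R^N$ is \emph{semianalytic} if each point has an affinoid neighbourhood $W$ on which $\tau=h\circ|f|$, with $f\in\OO(W)^s$ and $h:\R_+^s\to\R^N$ continuous and real semi-algebraic. A subset of $X$ is \emph{locally semianalytic} if each point of $X$ has an affinoid neighbourhood in which the subset is defined by a finite Boolean combination of conditions $|f|\le\lambda|g|$.
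\end{defi}

Semianalytic maps are continuous. They are stable under forming tuples, under pull-back by morphisms of good spaces, and under extension of the ground field.

\begin{lemme}\label{cutoff}
Let $X$ be compact and good. For each $x\in X$, let $W_x$ be an affinoid neighbourhood of $x$ and $f_x$ a tuple of functions on $W_x$. There are points $x_1,\dots,x_m$ and functions $\rho_1,\dots,\rho_m:X\to\R_+$ without common zero such that $\rho_j$ is supported in the interior of $W_{x_j}$ and the map
\[\theta=(\rho_j,\ \rho_j|f_{x_j}|)_{1\le j\le m}\]
is semianalytic, the products being extended by zero. Each fibre of $\theta$ lies in a fibre of one of the maps $|f_{x_j}|$.
\end{lemme}

\begin{proof}
The topology of $W_x$ is generated by absolute values of functions. So there are $g_1,\dots,g_e\in\OO(W_x)$ and $\varepsilon>0$ such that
\[\rho_x=\max\Big(0,\ \varepsilon-\max_i\big||g_i|-|g_i(x)|\big|\Big)\]
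is supported in the topological interior of $W_x$ in $X$. Every point of $X$ has an affinoid neighbourhood which is contained in $W_x$ or disjoint from this support. Hence $\rho_x$ and $\rho_x|f_x|$ extend by zero to semianalytic maps. Finitely many of the open sets $\{\rho_x>0\}$ cover $X$. On a non-empty fibre of the resulting map $\theta$, some $\rho_j$ is a positive constant, and then $|f_{x_j}|$ is constant.
\end{proof}

\begin{lemme}\label{present}
\begin{enumerate}
\item A locally semianalytic subset $U$ of a compact good space $X$ has the form $\tau^{-1}(P)$, with $\tau:X\to\R^N$ semianalytic and $P$ bounded and real semi-algebraic.
\item The space $\X^{an}$ is open in a compact good space $X$ of the same dimension, in which every semi-algebraic subset of $\X^{an}$ is locally semianalytic.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) Write $U\cap W_x=|f_x|^{-1}(P_x)$ with $P_x$ real semi-algebraic, and take for $\tau$ the map of Lemma \ref{cutoff}. With coordinates $(u_j,v_j)_j$ on its target, take for $P$ the union of the sets $\{u_j>0,\ v_j/u_j\in P_{x_j}\}$, intersected with a cube containing $\tau(X)$.

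(2) By Nagata's theorem, $\X$ is a dense open subscheme of a proper $\A$-scheme $\X'$. The space $X=\X'^{an}$ is compact and good. It contains $\X^{an}$ as a dense Zariski-open subset \cite[2.6]{Ber93}, so the dimensions agree. A semi-algebraic subset of $\X^{an}$ is semi-algebraic in $X$ by \cite[2.10]{Mar}. It is locally semianalytic because each point of $X$ has an affinoid neighbourhood lying over an affine open of $\X'$.
\end{proof}

Let $X$ be compact and $\tau:X\to\R^N$ continuous. We denote by $\G_{\tau,n}$ the derived direct image of $\Zn$ under
\[\ov X_{\text{\'et}}\longrightarrow|\ov X|\longrightarrow|X|\xrightarrow{\ \tau\ }\R^N,\]
and by $\G^q_{\tau,n}$ its cohomology sheaves. The group $G_k$ acts on this complex.

\begin{lemme}\label{push}
Let $P\subset\R^N$ be any subset and $U=\tau^{-1}(P)$. Then $\G_{\tau,n}|_P$ is the derived direct image of $\Zn$ under $(\ov X,\ov U)_{\text{\'et}}\to P$, and
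\[H^q_?(\ov U,\Zn)\simeq H^q_?(P,\G_{\tau,n}).\]
In particular, the stalk of $\G^q_{\tau,n}$ at $r$ is $H^q(\ov{\tau^{-1}(r)},\Zn)$.
\end{lemme}

\begin{proof}
For $S\subset\ov X$, let $\pi_S:(\ov X,S)_{\text{\'et}}\to S$ be the projection. We claim that the stalk of $R^q\pi_{S*}\F$ at $x\in S$ is the Galois cohomology $H^q(\HH(x),\F_x)$, as in \cite[4.2.4]{Ber93}. This is clear for $q=0$. A finite Galois extension of $\HH(x)$ with group $\Gamma$ spreads out to a Galois covering $W'\to W$ of a neighbourhood of $x$ \cite[3.4.1]{Ber93}. If $\F$ is injective, the \v Cech complex of the induced covering of germs is exact in positive degrees. This says that the sections of $\F$ over $W'$ form an acyclic $\Gamma$-module. Passing to the limit, $\F_x$ is an acyclic Galois module, and the claim follows.

Consequently $R\pi_{S*}\Zn=(R\pi_{\ov X*}\Zn)|_S$. The first assertion follows by proper base change for $|\ov X|\to\R^N$. The map $\ov U\to P$ is proper, so a section on $\ov U$ has compact support if and only if its direct image does. As direct images preserve injectives, we get the second assertion.
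\end{proof}

\begin{rem}\label{field}
Let $X$ be compact and good. For a suitable $k$-free polyradius $\mathbf r$, the field $k_{\mathbf r}$ of \cite[2.1]{Ber90} is non-trivially valued and $X$ becomes strict over it. Let $k'$ be the completed perfection of $k_{\mathbf r}$. By invariance of cohomology under extension of algebraically closed fields \cite[7.6.1]{Ber93}, the complexes $\G_{\tau,n}$ do not change when we pass from $k$ to $k'$.

The map $G_{k'}\to G_k$ is onto, since $l\otimes_kk_{\mathbf r}=l_{\mathbf r}$ is a field for every finite extension $l/k$. The residue field of $k'$ is algebraic over $\tilde k$, so $I_{k'}\to I_k$ is onto as well, and hence open. In Theorem \ref{constr} and Proposition \ref{uptoM} we may therefore assume that $k$ is perfect and non-trivially valued, and that $X$ is strict.
\end{rem}

\section{Sheaves on real semi-algebraic sets}

The methods of this section are classical; compare \cite[Chapter VIII]{KS}. We give proofs because our sets are not locally compact, and because we need choices which do not depend on the sheaf. Complexes are bounded below. We use semi-algebraic triangulation and Hardt's triviality theorem \cite[9.2.1, 9.3.2]{BCR}.

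\begin{lemme}\label{homotopy}
Let $A$ be a subspace of a topological space $T$. Let $h:T\times[0,1]\to T$ satisfy $h_0=\mathrm{id}$, $h_1(T)\subset A$ and $h_t(A)\subset A$ for all $t$. Let $\G$ be a complex on $T$ such that the cohomology sheaves of $h^*\G$ are constant on each segment $\{x\}\times[0,1]$. Then $H^*(T,\G)\to H^*(A,\G)$ is an isomorphism.
\end{lemme}

\begin{proof}
Write $h_1=\iota r$, where $\iota:A\to T$ is the inclusion. By proper base change for $T\times[0,1]\to T$, the restrictions of $H^*(T\times[0,1],h^*\G)$ to both ends are isomorphisms. So, in
\[H^*(T,\G)\xrightarrow{\iota^*}H^*(A,\G)\xrightarrow{r^*}H^*(T,h_1^*\G)\xrightarrow{\iota^*}H^*(A,h_1^*\G),\]
the composite of the first two maps is bijective. The same argument on $A$ shows that the composite of the last two is bijective. Hence all three maps are bijective.
\end{proof}

Let $\Sigma$ be a finite simplicial complex and $P\subset|\Sigma|$ a union of open simplices. We call a complex on $P$ \emph{$\Sigma$-smooth} if its cohomology sheaves are constant on each open simplex.

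\begin{lemme}\label{smooth}
Let $T$ be a topological space and $\G$ a complex on $P\times T$ whose cohomology sheaves are constant on each $s\times\{t\}$, for $s\subset P$ an open simplex and $t\in T$. The derived direct image of $\G$ on $|\Sigma|$ is $\Sigma$-smooth.
\end{lemme}

\begin{proof}
Let $s$ be an open simplex of $\Sigma$, let $N$ be its open star, and let $x\in s$. The sets $N_\varepsilon=x+\varepsilon(N-x)$, for $0<\varepsilon\le1$, form a basis of neighbourhoods of $x$. These homotheties map each open simplex of $N$ into itself. By Lemma \ref{homotopy},
\[H^q((N\cap P)\times T,\G)\simeq H^q((N_\varepsilon\cap P)\times T,\G).\]
The left-hand group thus maps isomorphically to the stalk of the $q$-th direct image at every $x\in s$.
\end{proof}

\begin{prop}\label{model}
There are a real semi-algebraic subset $A$, closed in $P$, compact real semi-algebraic sets $K'\subset K$, and a family of supports $\Phi$ on $P$, with the following properties.
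\begin{enumerate}
\item $P$ deformation retracts onto $K$, and $P\setminus A$ onto $K'$, by homotopies which preserve the open simplices of $\Sigma$.
\item Put $L=K\setminus K'$. For every $\Sigma$-smooth complex $\G$ on $P$, restriction and enlargement of supports give isomorphisms $H^*(P,\G)\simeq H^*(K,\G)$ and
\[H^*_c(P,\G)\xrightarrow{\sim}H^*_\Phi(P,\G)\xleftarrow{\sim}H^*_A(P,\G)\xrightarrow{\sim}H^*_c(L,\G).\]
\end{enumerate}
\end{prop}

\begin{proof}
We use barycentric coordinates in the barycentric subdivision of $\Sigma$. The open simplex of $\Sigma$ containing a point is the largest simplex whose barycentre has a non-zero coordinate at that point. Let $\beta:|\Sigma|\to[0,1]$ be the sum of the coordinates attached to barycentres lying in $P$. Then $\beta>0$ on $P$, and the compact set $\core(P)=\{\beta=1\}$ lies in $P$. Multiplying the other coordinates by $1-t$ and renormalizing retracts $P$ onto $\core(P)$, and preserves open simplices. Note that $\core(P)$ increases with $P$, and that the core of $Q=|\Sigma|\setminus P$ is $\{\beta=0\}$.

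Let $A=P\cap\{\beta\ge1/2\}$. Let $\Phi$ consist of the closed subsets of $P$ on which $\beta$ has a positive lower bound. Choose a triangulation of $|\Sigma|$ compatible with $A$ and with the open simplices of $\Sigma$. Let $K$ and $K'$ be the cores of $P$ and $P\setminus A$ for this new triangulation. Then (1) holds. Lemma \ref{homotopy} and the five lemma give $H^*(P,\G)\simeq H^*(K,\G)$ and $H_A^*(P,\G)\simeq H^*_c(L,\G)$.

For $0<\varepsilon\le1/2$ put $P_\varepsilon=P\cap\{\beta<\varepsilon\}$. Multiply the coordinates occurring in $\beta$ by a factor decreasing from $1$ to $\varepsilon$, and renormalize. Lemma \ref{homotopy} applies to this homotopy and gives $H^*(P_{1/2},\G)\simeq H^*(P_\varepsilon,\G)$. Hence $H^*_A(P,\G)\simeq H^*_\Phi(P,\G)$.

The compact subsets of $P$ are the complements in $|\Sigma|$ of the open neighbourhoods $N$ of $Q$. By the long exact sequences of cohomology with supports, it remains to show that
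\[\varinjlim_{N\supset Q}H^*(N\cap P,\G)\longrightarrow\varinjlim_{\varepsilon}H^*(P_\varepsilon,\G)\]
is bijective. In a metrizable space, the cohomology of any subset is the direct limit of the cohomology of its open neighbourhoods \cite[II.10]{Bre}. So, with $j:P\to|\Sigma|$ the inclusion, this map is the restriction
\[H^*(Q,Rj_*\G)\longrightarrow H^*(\core(Q),Rj_*\G).\]
The complex $Rj_*\G$ is $\Sigma$-smooth by Lemma \ref{smooth}, and we conclude by Lemma \ref{homotopy}.
\end{proof}

\begin{defi}
A family $(\F_n)_n$ of abelian sheaves on a real semi-algebraic set is \emph{uniformly constructible} if there are a finite real semi-algebraic partition and an integer $B$ such that every $\F_n$ is locally constant on each piece, with stalks of order at most $n^B$.
\end{defi}

Such families are stable under kernels, cokernels and extensions. Indeed, we can refine the partitions to a common one whose pieces are cells, and constant sheaves on a cell are stable under these operations. It follows that, in a family of first quadrant spectral sequences, uniform constructibility passes from any page to the abutment.

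\begin{lemme}\label{hardt}
Let $(\F_n)$ be uniformly constructible on a compact real semi-algebraic set $D$.
\begin{enumerate}
\item If $P\subset D$ is real semi-algebraic, then $H^a_?(P,\F_n)$ vanishes for $a>\dim P$, and has order at most $n^{B'}$ with $B'$ independent of $n$.
\item If $h:D\to\R^N$ is continuous and real semi-algebraic, then $(R^ah_*\F_n)_n$ is uniformly constructible for each $a$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) Triangulate $D$ compatibly with $P$ and the partition. By Proposition \ref{model}, it suffices to treat $H_c^*$ of a locally compact real semi-algebraic subset of $P$. Triangulate again and filter by skeleta. On an open simplex $s$, a constant sheaf has compactly supported cohomology only in degree $\dim s$, where it equals the stalk. Both claims follow.

(2) By Hardt's theorem, $h(D)$ is a finite disjoint union of cells $C$ with $h^{-1}(C)\simeq C\times F$, compatibly with the partition of $D$. Contract $C$ to any point $r\in C$. Lemma \ref{homotopy} gives $H^a(h^{-1}(C),\F_n)\simeq H^a(h^{-1}(r),\F_n)$. By proper base change, $R^ah_*\F_n$ is constant on $C$. Its stalks are bounded by (1).
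\end{proof}

\section{A uniformization result in the affinoid case}

In this section, $k$ is perfect and non-trivially valued. For strictly affinoid spaces, the words \emph{smooth} and \emph{\'etale} have their rigid-analytic meaning. As $k$ is perfect, a regular strictly affinoid space is smooth.

\subsection{Standard spaces}
Let $l/k$ be a finite extension, $a\in l$ with $0<|a|<1$, and $0\le m\le e$. Let $\fZ$ be an affine formal scheme with an \'etale morphism to
\[\fT=\Spf l^\circ\{t_0,\dots,t_e\}/(t_0\cdots t_m-a).\]
For $\emptyset\ne E\subset\{0,\dots,m\}$, let $S_E$ be the part of the special fibre of $\fZ$ where, among $t_0,\dots,t_m$, exactly the $t_i$ with $i\in E$ vanish. It is smooth and affine, of dimension $e+1-|E|$.

\begin{defi}
Suppose that all the $S_E$ are non-empty and irreducible. We then call $Y=\fZ_\eta\times\DD^r$, viewed as a $k$-affinoid space, a \emph{standard space}. If $T_1,\dots,T_r$ are the coordinates of $\DD^r$, we set
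\[\mu_Y=(|t_0|,\dots,|t_m|,|T_1|,\dots,|T_r|):Y\longrightarrow D_Y=\Delta\times[0,1]^r,\]
where $\Delta=\{s\in(0,1]^{m+1}\mid s_0\cdots s_m=|a|\}$. Note that $\dim D_Y\le\dim Y$.
\end{defi}

The condition on the $S_E$ can be achieved near any point $z$ of the special fibre. Invert those among $t_0,\dots,t_m$ which do not vanish at $z$, and absorb them into one that does. Then remove the components not containing $z$ of the smooth schemes $\{t_i=0,\ i\in E\}$, and pass to an affine neighbourhood of $z$.

The next lemma rests on the local description of semistable spaces in \cite{Ber99}. Its second part is well known; compare \cite[2.11]{Gub}.

\begin{lemme}\label{standard}
Let $Y$ be a standard space.
\begin{enumerate}
\item For each $q$, the family $(\G^q_{\mu_Y,n})_n$ is uniformly constructible. It is zero for $q>\dim Y$. One open subgroup of $I_k$ acts trivially on all these sheaves.
\item If $u\in\OO(Y)^\times$, then $|u|=\lambda|t_1|^{\nu_1}\cdots|t_m|^{\nu_m}$ with $\lambda>0$ and $\nu_i\in\Z$.
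\end{enumerate}
\end{lemme}

\begin{proof}
Fix $E$ and $i_0\in E$. Let $\fT^E\subset\fT$ be the open part where the $t_i$ with $i\le m$ and $i\notin E$ are invertible. Multiplying $t_{i_0}$ by their product does not change $|t_{i_0}|$. It identifies $\fT^E$ with $\fT_E\times\mathfrak B$, where $\mathfrak B$ is smooth and $\fT_E=\Spf l^\circ\{t_i,\ i\in E\}/(\prod_{i\in E}t_i-a)$.

The scheme $S_E$ is \'etale over the special fibre of $\mathfrak B$, so it lifts to an affine $\fS_E$ \'etale over $\mathfrak B$. Both $\fZ\times_\fT\fT^E$ and $\fT_E\times\fS_E$ are \'etale over $\fT^E$, and their fibre product contains a diagonal copy of $S_E$. An \'etale morphism which identifies two subschemes of the special fibres also identifies their tubes \cite[Lemma 4.4]{Ber99}. Applying this to both projections, the part of $\fZ_\eta$ over the face $\{s_i<1\Leftrightarrow i\in E\}$ of $\Delta$ becomes
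\begin{equation}\label{product}
\fS_{E,\eta}\times\Big\{(t_i)_{i\in E}\ \Big|\ |t_i|<1,\ \prod_{i\in E}t_i=a\Big\}.
\end{equation}

(1) Partition $D_Y$ by prescribing the face of $\Delta$ and the set of those among the last $r$ coordinates which vanish. By \eqref{product}, the fibres of $\mu_Y$ over a piece are products of $\fS_{E,\eta}$ with $c$ circles. The coordinates on the circles are the $t_i$ for $i\in E\setminus\{i_0\}$ and the non-vanishing $T_j$. After an extension of the ground field, such a fibre has a smooth formal model with special fibre $S_E\times\mathbb G_m^c$. Its geometric cohomology is that of this special fibre \cite[Corollary 5.4]{Ber94}. Computed over $l$, it is therefore
\[\bigoplus_{C\subset\{1,\dots,c\}}H^{q-|C|}(S_E\otimes\tilde k^a,\Zn)(-|C|),\]
the summands being given by cup products with the Kummer classes of the coordinates. All these classes are defined over the whole preimage of the piece. So the direct image is constant on the piece, by Lemma \ref{push}.

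This group vanishes for $q>\dim Y$, because $S_E$ is affine and $\dim S_E+c\le\dim Y$. The group $I_l$ acts trivially on it. The Betti numbers modulo $\ell$ of a variety are bounded independently of $\ell$ \cite{Org}, so its order is at most $n^B$ with $B$ independent of $n$. Finally, $\ov Y$ is the disjoint union of the base changes along the $k$-embeddings of $l$. The subgroup of $I_k$ fixing a Galois closure of $l$ has the required property.

(2) A unit on a polydisc over a field has constant absolute value, so we may assume $r=0$. As $S_E$ is irreducible, the spectral norm of $\fS_{E,\eta}$ is multiplicative. So is that of its product with circles. Hence $|u|$ is constant on each fibre of $\mu_Y$, and $|u|=\varphi\circ\mu_Y$. The function $\varphi$ is continuous, since $\mu_Y$ is a surjection of compact spaces.

Over the interior of $\Delta$, use \eqref{product} to expand $u=\sum b_\nu t^\nu$ as a Laurent series in $t_1,\dots,t_m$. There $\varphi(s)=\max_\nu\|b_\nu\|s^\nu$, so $\log\varphi$ is convex in $\log s$. The same holds for $u^{-1}$, so $\log\varphi$ is affine. Thus $\varphi$ equals one of the monomials $\|b_\nu\|s^\nu$ on the interior of $\Delta$, and by continuity on $\Delta$.
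\end{proof}

\subsection{Coverings by standard spaces}
We use Hensel's lemma in the following form. Let $R$ be a reduced strictly affinoid algebra with its spectral norm, and let $g\in R\{w_1,\dots,w_c\}^c$ have coefficients of norm at most $1$. Suppose that $\|g(0)\|\le\varepsilon$, that $|\det g'(0)|\ge\eta$ everywhere, and that $\varepsilon<\eta^2$. Then $g$ has a unique zero $w\in R^c$ with $\|w\|\le\varepsilon/\eta$. Indeed, $w\mapsto w-g'(0)^{-1}g(w)$ is a contraction of this ball.

Part (1) below is a version of Kiehl's tubular neighbourhood theorem \cite{Kie}.

\begin{lemme}\label{hensel}
Let $V$ be a smooth strictly affinoid space.
\begin{enumerate}
\item Let $T\in\OO(V)^r$ define a smooth subspace of codimension $r$, and let $y$ be a point of this subspace. Then $y$ has a neighbourhood in $V$ of the form $Z\times\DD^r$, with $Z$ smooth and strictly affinoid, on which $T$ is a non-zero scalar multiple of the second projection.
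\item Let $Y\to V$ be an \'etale morphism of strictly affinoid spaces, and $R$ a dense $k$-subalgebra of $\OO(V)$. Then $\OO(Y)\simeq\OO(V)\{x_1,\dots,x_c\}/(g_1,\dots,g_c)$ with $g_i\in R[x]$, and with Jacobian determinant invertible on $Y$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) After scaling $T$, embed $V$ as a closed subspace of a unit polydisc with coordinates $(T,x)$. By the Jacobian criterion, there are series $u,g_1,\dots,g_c$ of norm at most $1$ such that $V$ is defined by $g=0$ on $\{u\ne0\}$, and such that neither $u$ nor $\delta=\det(\partial g_i/\partial x_j)_{i,j\le c}$ vanishes at $y$. Choose $\eta,\varepsilon\in|k^\times|$ with $\eta<\min(|u(y)|,|\delta(y)|)$ and $\varepsilon<\eta^2$. The domain $\Omega=\{|u|\ge\eta,\ |\delta|\ge\eta\}$ is stable under translations of norm less than $\eta$. Put
\[Z=V\cap\Omega\cap\{T=0\},\qquad V'=V\cap\Omega\cap\{\max_j|T_j|\le\varepsilon\}.\]

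For $(0,x)\in Z$ and $\max_j|T_j|\le\varepsilon$, Hensel's lemma gives a unique correction $w$ of $x_1,\dots,x_c$, of norm at most $\varepsilon/\eta$, such that $(T,x+w)\in V'$. For $(T,x)\in V'$, it gives in the same way a unique $w'$ with $(0,x+w')\in Z$. Applied to the universal points, these constructions define morphisms in both directions between $V'$ and the product of $Z$ with the polydisc of radius $\varepsilon$. By uniqueness, they are mutually inverse.

(2) By \cite[1.7.1]{Hub96}, there is such a presentation with $g_i\in\OO(V)\{x\}$. We may take the $g_i$ of norm at most $1$. By compactness, the absolute value of the Jacobian determinant has a positive lower bound on $\{\max_i|g_i|\le\varepsilon\}$ for small $\varepsilon$. So if $\tilde g\in R[x]^c$ is close enough to $g$, the space $\{\tilde g=0\}$ is \'etale over $V$, hence reduced. Hensel's lemma then gives mutually inverse $V$-morphisms between $\{g=0\}$ and $\{\tilde g=0\}$.
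\end{proof}

\begin{prop}\label{unif}
Let $W=\mathcal M(\B)$ be strictly affinoid, with $\B$ a domain, and let $f\in\B^s$. There are finitely many morphisms $Y\to W$, whose images cover $W$, each with the following properties.
\begin{itemize}
\item[(a)] $Y$ is standard and $\dim Y\le\dim W$.
\item[(b)] On $Y$ we have $|f|=h\circ\mu_Y$, with $h:D_Y\to\R_+^s$ continuous and real semi-algebraic.
\item[(c)] There is an affine $\B$-scheme $\Y$ of finite type, with finite generic fibre, such that $Y$ is the domain of $\Y^{an}$ defined by finitely many inequalities $|g|\le1$ with $g\in\OO(\Y)$. The coordinates of $\mu_Y$ are absolute values of elements of $\OO(\Y)$.
\end{itemize}
\end{prop}

\begin{proof}
We may discard the $f_j$ which are zero. The ring $\B$ is excellent, so Gabber's local uniformization theorem applies \cite[Exp.~VII, 1.1 and Exp.~II, 3.2.1]{ILO}. It gives:
\begin{itemize}
\item finitely many regular integral $\B$-schemes $\mathcal V$ of finite type, dominant and generically finite over $\Spec\B$, on which the zero set of $f_1\cdots f_s$ is the support of a strict normal crossings divisor;
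\item a proper surjective $\B$-scheme $\mathcal W$, covered by open subschemes each of which admits a $\B$-morphism to some $\mathcal V$.
\end{itemize}
The space $\mathcal W^{an}$ is compact and maps onto $W$. So it suffices to cover a neighbourhood of each point $y\in\mathcal V^{an}$ by the images of finitely many $Y$ satisfying (a)--(c).

Shrink $\mathcal V$ around the image of $y$. We may assume that it is affine, that $T_1,\dots,T_r\in\OO(\mathcal V)$ vanish at $y$ and define a regular subscheme of codimension $r$, and that each $f_j$ is a unit times a monomial in $T$. Choose generators $z_i$ of the $\B$-algebra $\OO(\mathcal V)$ with $|z_i(y)|<1$. Then $V=\{\max_i|z_i|\le1\}$ is a strictly affinoid neighbourhood of $y$, and $\OO(\mathcal V)$ has dense image in $\OO(V)$. Both $V$ and its subspace $\{T=0\}$ are regular, hence smooth. Lemma \ref{hensel}(1) gives a neighbourhood $Z\times\DD^r$ of $y$.

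By Temkin's theorem \cite[3.4.1]{Tem}, there are a finite extension $l/k$ and a surjective \'etale morphism to $Z\otimes_kl$ from the generic fibre of a quasi-compact strictly semistable formal $l^\circ$-scheme. Localizing on this formal scheme, we cover $Z\times\DD^r$ by finitely many standard spaces $Y=\fZ_\eta\times\DD^r$. These are \'etale over $V$, since $l/k$ is separable. This gives (a), and (b) follows from Lemma \ref{standard}(2).

For (c), apply Lemma \ref{hensel}(2), with $R$ the image of $\OO(\mathcal V)$. If $\delta$ is the Jacobian determinant, then $\Y=\Spec\OO(\mathcal V)[x,\delta^{-1}]/(g)$ is \'etale over $\mathcal V$. The space $Y$ is the domain $\{|z_i|\le1,\ |x_j|\le1\}$ of $\Y^{an}$. The coordinates of $\DD^r$ are scalar multiples of the $T_j$, so they are regular on $\Y$. The $t_i$ are units of $\OO(Y)$, in which $\OO(\Y)$ has dense image. Close enough approximations to them have the same absolute values on $Y$.
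\end{proof}

\section{Global results}

In this section, $k$ is arbitrary.

\subsection{Constructibility}

\begin{theo}\label{constr}
Let $X$ be a compact good $k$-analytic space and $\tau:X\to\R^N$ a semianalytic map. For each $q$, the family $(\G^q_{\tau,n})_n$ is uniformly constructible, and it is zero for $q>2\dim X$. The set $\tau(X)$ is real semi-algebraic, of dimension at most $\dim X$.
\end{theo}

\begin{proof}
The vanishing follows from Lemma \ref{push} and (M1). By Remark \ref{field}, we may assume that $k$ is perfect and non-trivially valued, and that $X$ is strict.

Call $p:Y\to X$ \emph{adapted} if $Y$ is a finite disjoint union of standard spaces, on each of which $\tau p=h\circ\mu$ with $h$ continuous and real semi-algebraic. In that case each family $(\G^q_{\tau p,n})_n$ is uniformly constructible. This follows from Lemma \ref{standard}(1), Lemma \ref{hardt}(2) and the Leray spectral sequence for $h\circ\mu$.

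Let $X'$ be any compact strict space over $X$. Cover it by finitely many strictly affinoid domains on which $\tau$ has the form $h\circ|f|$, and apply Proposition \ref{unif} to their reduced irreducible components. We obtain a surjection $Y\to X'$ with $Y\to X$ adapted and $\dim Y\le\dim X'$. For $X'=X$, this shows that $\tau(X)$ is a finite union of real semi-algebraic images of sets $D_Y$, which proves the last assertion.

Compact strict spaces are stable under fibre products and finite disjoint unions. The construction of \cite[6.2]{Del} therefore gives a hypercovering $p_\bullet:Y_\bullet\to X$, with respect to surjective morphisms of such spaces, in which every $p_a$ is adapted.

These surjections are universally of cohomological descent for $\Zn$-modules. Indeed, by the base change theorem \cite[7.7.1]{Ber93} this can be checked over geometric points with values in large enough fields, and there the morphism has a section. So $p_\bullet$ is of cohomological descent \cite[5.3.5]{Del}, also over $\widehat{k^a}$. We get spectral sequences
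\[E_1^{a,b}=\G^b_{\tau p_a,n}\ \Longrightarrow\ \G^{a+b}_{\tau,n}.\]
The terms $E_1^{a,b}$ form uniformly constructible families, hence so does the abutment.
\end{proof}

\begin{cor}\label{tubes}
Let $X$ be an affinoid space, $f_1,\dots,f_s\in\OO(X)$, and $X_\varepsilon=\{\max_j|f_j|\le\varepsilon\}$. There is $\varepsilon_0>0$ such that $H^q(\ov{X_\varepsilon},\Zn)\to H^q(\ov{X_0},\Zn)$ is an isomorphism for all $q$, all $n$ and all $0<\varepsilon\le\varepsilon_0$.
\end{cor}

\begin{proof}
For $\tau=\max_j|f_j|$, all the $\G^q_{\tau,n}$ are constant on one interval $(0,\varepsilon_0]$. A constant sheaf on $(0,\varepsilon]$ has no compactly supported cohomology. Now use Lemma \ref{push}.
\end{proof}

\subsection{Finiteness}

\begin{prop}\label{finite}
Let $U$ be a locally semianalytic subset of a compact good space $X$. The groups $H^i_?(\ov U,\Zn)$ are discrete $G_k$-modules of order at most $n^B$, with $B$ independent of $n$. They vanish for $i>2\dim X$.
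\end{prop}

\begin{proof}
Write $U=\tau^{-1}(P)$ as in Lemma \ref{present}. The bound follows from Theorem \ref{constr}, Lemma \ref{hardt}(1) and the spectral sequence
\begin{equation}\label{leray}
E_2^{a,b}=H^a_?(P,\G^b_{\tau,n})\ \Longrightarrow\ H^{a+b}_?(\ov U,\Zn)
\end{equation}
given by Lemma \ref{push}.

Choose a triangulation $\Sigma$ of a cube containing $P$ and $\tau(X)$, such that $P$ is a union of open simplices and all the $\G_{\tau,n}$ are $\Sigma$-smooth. Proposition \ref{model} and Lemma \ref{push} give Galois equivariant isomorphisms
\[H^i(\ov U,\Zn)\simeq H^i(\ov{\tau^{-1}(K)},\Zn),\qquad H^i_c(\ov U,\Zn)\simeq H^i_c(\ov{\tau^{-1}(L)},\Zn).\]
Here $\tau^{-1}(K)$ is compact and $\tau^{-1}(L)$ is locally closed. The other assertions now follow from (M1).
\end{proof}

\section{The action of inertia}

We first show that a fixed multiple of $\sigma-1$ kills the cohomology classes of a fibre, after restriction to the fibres of a finer map.

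\begin{lemme}\label{local}
Assume that $k$ is perfect and non-trivially valued. Let $W=\mathcal M(\B)$ be strictly affinoid of dimension at most $d$, and let $f$ be a tuple in $\B$. There are a tuple $f'$ in $\B$ extending $f$, an open subgroup $J\subset I_k$ and an integer $M\ge1$ with the following property. Let $F'$ be a non-empty fibre of $|f'|$, and $F$ the fibre of $|f|$ containing it. Then for all $n$, $b$ and $\alpha\in H^b(\ov F,\Zn)$,
\[M(\sigma-1)\alpha|_{\ov{F'}}=0\ \text{ for }\sigma\in J,\qquad\text{and}\qquad M\alpha|_{\ov{F'}}=0\ \text{ if }b>d.\]
\end{lemme}

\begin{proof}
The property persists when we enlarge $f'$, shrink $J$, or replace $M$ by a multiple. Suppose that the lemma holds for a closed subspace $W_1\subset W$. Add to $f'$ lifts of the corresponding functions, and equations of $W_1$. A fibre of $|f'|$ which meets $W_1$ then lies in $W_1$, and the property holds for it. So, by induction on $\dim W$, we may assume that $\B$ is a domain. Moreover, it suffices to treat the fibres contained in $\{u\ne0\}$, for one non-zero $u\in\B$.

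Apply Proposition \ref{unif}, and let $Y\subset\Y^{an}$ now denote the disjoint unions of the spaces it provides. Choose $u\ne0$ such that $\Y$ is finite and free over $\B[1/u]$, say of rank $e$. Consider the finitely many functions $g\in\OO(\Y)$ which occur in (c), each extended by zero to the other members of the disjoint union. Write the coefficients of their characteristic polynomials over $\B[1/u]$ in the form $c/u^j$. Put $u$ and all the numerators $c$ into $f'$. Let $M=e!$, and let $J$ be given by Lemma \ref{standard}(1) for all the standard spaces in $Y$.

Let $F'$ be a fibre on which $u\ne0$, and $T$ its preimage in $\Y^{an}$. The Newton polygon of each characteristic polynomial is constant on $F'$. So each $|g|$ takes finitely many values on $T$, and is therefore locally constant on $T$. It follows that $T'=T\cap Y$ is open and closed in $T$, and that $\mu_Y$ is locally constant on $T'$. Note that $T'\to F'$ is surjective.

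Let $\gamma$ be $(\sigma-1)\alpha$ with $\sigma\in J$, or $\alpha$ itself if $b>d$. By (b), a fibre of $\mu_Y$ which meets $T'$ is mapped into $F$. The pull-back of $\gamma$ to such a fibre is zero by Lemma \ref{standard}(1). Hence the pull-back of $\gamma$ to $\ov{T'}$ is zero.

Let $\phi:\ov{T'}\to\ov{F'}$ be the induced morphism of germs. The finite flat morphism from $\Y^{an}$ to $\{u\ne0\}$ has no higher direct images, and it has a trace map \cite[5.4]{Ber93}. Restricting to $\ov{F'}$ and taking the direct summand given by $T'$, we get
\[\Zn\longrightarrow\phi_*\Zn=R\phi_*\Zn\longrightarrow\Zn .\]
On each stalk, the composite is multiplication by the number of geometric points of the fibre of $\phi$, counted with multiplicity. This number lies between $1$ and $e$. So the composite is a locally constant function $v:\ov{F'}\to\Zn$, and there is another such function $v'$ with $vv'=e!$. Since $\phi^*\gamma=0$, we get $v\gamma=0$, and thus $M\gamma=0$.
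\end{proof}

\begin{prop}\label{uptoM}
Let $U$ be a locally semianalytic subset of a compact good space $X$ of dimension $d$, over any $k$. There are an open subgroup $J\subset I_k$ and an integer $M\ge1$ such that, for $0\le i\le2d$, $h=\min(i,2d-i)$, $\sigma_0,\dots,\sigma_h\in J$ and all $n$,
\[M(\sigma_0-1)\cdots(\sigma_h-1)=0\quad\text{on }H^i_?(\ov U,\Zn).\]
\end{prop}

\begin{proof}
By Remark \ref{field}, we may assume that $k$ is perfect and non-trivially valued, and that $X$ is strict. Write $U=\tau_0^{-1}(P)$ as in Lemma \ref{present}.

We construct semianalytic maps $\tau_1,\dots,\tau_{d+1}$ in turn. Suppose that $\tau_j$ is given. Each $x\in X$ has a strictly affinoid neighbourhood $W_x$ on which $\tau_j$ factors through some $|f_x|$. Let $f'_x$ be given by Lemma \ref{local}. Apply Lemma \ref{cutoff} to the $f'_x$ to get a map $\theta$, and set $\tau_{j+1}=(\tau_j,\theta)$. Only finitely many $W_x$ are used in the whole construction. So one pair $(J,M)$ serves for all the applications of Lemma \ref{local}.

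Put $P_j=\tau_j(U)$. Then $U=\tau_j^{-1}(P_j)$, and the projections $\mathrm{pr}:P_{j+1}\to P_j$ are proper. The set $P_j$ is the preimage of $P$ in $\tau_j(X)$. By Theorem \ref{constr}, it is real semi-algebraic of dimension at most $d$.

Each non-empty fibre of $\tau_{j+1}$ lies in a set $F'$ of Lemma \ref{local}, and the corresponding set $F$ lies in a fibre of $\tau_j$. Looking at stalks, we find that the natural map
\begin{equation}\label{transition}
\mathrm{pr}^*\G^b_{\tau_j,n}\longrightarrow\G^b_{\tau_{j+1},n}
\end{equation}
is killed by $M(\sigma-1)$ for all $\sigma\in J$, and by $M$ if $b>d$.

Let $H=H^i_?(\ov U,\Zn)$. Let $(\mathrm{Fil}^a_j)_a$ be the decreasing filtration of $H$ given by the spectral sequence \eqref{leray} for $\tau_j$ and $P_j$. We have $\mathrm{Fil}^0_j=H$. By Lemma \ref{hardt}(1),
\[\mathrm{Fil}^a_j=0\quad\text{for }a>\min(i,d).\]
Pull-back along $\mathrm{pr}$ gives an equivariant morphism from the $j$-th spectral sequence to the next. It is the identity on $H$, and is induced by \eqref{transition} on $E_2$. A morphism of spectral sequences which is zero on $E_2^{a,b}$ is zero on $E_\infty^{a,b}$. Therefore
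\[M(\sigma-1)\,\mathrm{Fil}^a_j\subset\mathrm{Fil}^{a+1}_{j+1},\qquad\text{and}\qquad M\,\mathrm{Fil}^a_j\subset\mathrm{Fil}^{a+1}_{j+1}\ \text{ if }a<i-d.\]

Starting from $\mathrm{Fil}^0_0$, use the second inclusion $\max(0,i-d)$ times, and then the first one $h+1$ times. The number of steps is
\[\max(0,i-d)+h+1=\min(i,d)+1\le d+1,\]
so we reach a zero term of the filtration. The proposition follows, with $M^{d+1}$ in place of $M$.
\end{proof}

\section{From torsion to $\ell$-adic coefficients}

In the first two subsections, $U$ is a locally semianalytic subset of a compact good space of dimension $d$.

\subsection{Finiteness of the $\ell$-adic cohomology}\label{adic}
Put $T^i=H^i_?(\ov U,\Zl)$. By Proposition \ref{finite}, this is a profinite group with a continuous action of $G_k$. Projective limits of finite groups are exact, so for each $m$ we have an exact sequence
\begin{equation}\label{coeff}
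0\to T^i/\ell^mT^i\to H^i_?(\ov U,\Z/\ell^m)\to T^{i+1}[\ell^m]\to0 .
\end{equation}
Taking $m=1$, we see that $T^i/\ell T^i$ has dimension at most $B$. By the topological Nakayama lemma, the $\Zl$-module $T^i$ is generated by $B$ elements.

\subsection{The exponent of unipotence}

\begin{prop}\label{monodromy}
Proposition \ref{uptoM} holds with $M=1$, after shrinking $J$.
\end{prop}

\begin{proof}
We may assume $n=\ell^m$. Nothing is needed when $\ell\nmid M$. Only finitely many primes and degrees remain, so it suffices to shrink $J$ for one $\ell$ and one $i$.

Choose $c\ge1$ such that $\ell^c$ kills the torsion of $T^i$ and of $T^{i+1}$. Shrink $J$ so that it acts trivially on the finite groups $H^i_?(\ov U,\Z/\ell^m)$ for $m\le c$. Let $\Pi=(\sigma_0-1)\cdots(\sigma_h-1)$, with all $\sigma_j\in J$.

By Proposition \ref{uptoM}, $\Pi T^i$ is a torsion group. By \eqref{coeff}, $J$ acts trivially on $T^i/\ell^cT^i$, so $\Pi T^i\subset\ell^cT^i$. As $\ell^cT^i$ is torsion-free, $\Pi T^i=0$.

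Now let $m>c$. Since $T^{i+1}[\ell^m]=T^{i+1}[\ell^c]$, the sequences \eqref{coeff} show that $H^i_?(\ov U,\Z/\ell^m)$ is generated by the image of $T^i$ and the image of $H^i_?(\ov U,\Z/\ell^c)$ under $\Z/\ell^c\hookrightarrow\Z/\ell^m$. Both are killed by $\Pi$.
\end{proof}

\subsection{K\"unneth formula}

\begin{prop}\label{kunneth}
Let $U_1,U_2$ be locally semianalytic subsets of compact good spaces $X_1,X_2$. The external product is an isomorphism
\[H^*_?(\ov{U_1},\Ql)\otimes H^*_?(\ov{U_2},\Ql)\simeq H^*_?(\ov{U_1\times U_2},\Ql).\]
\end{prop}

\begin{proof}
For $j=1,2$, choose $\tau_j,P_j,\Sigma_j$ as in the proof of Proposition \ref{finite}. Let $A_j,\Phi_j,K_j,K'_j,L_j$ be given by Proposition \ref{model}. Put $\G=\G_{\tau_1\times\tau_2,n}$.

The cohomology sheaves of $\G$ are constant on products of open simplices. For $n=\ell$, this follows from (M2) applied to the compact fibres, which gives $\G^q=\bigoplus_{a+b=q}\G^a_{\tau_1,\ell}\boxtimes\G^b_{\tau_2,\ell}$. The general case follows by d\'evissage on $n$. Lemma \ref{homotopy}, applied to the product of the two retractions, now gives
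\begin{equation}\label{ordinary}
H^*(P_1\times P_2,\G)\simeq H^*(K_1\times K_2,\G).
\end{equation}
The same holds if one or both pairs $(P_j,K_j)$ are replaced by $(P_j\setminus A_j,K'_j)$. These four isomorphisms and the long exact sequences of pairs show that restriction is an isomorphism
\[H^*_{A_1\times A_2}(P_1\times P_2,\G)\simeq H^*_c(L_1\times L_2,\G).\]

Next, let $E$ be closed in $P_2$. Let $\G_E$ be the derived direct image on $P_1$ of the local cohomology complex $R\underline\Gamma_{P_1\times E}(\G|_{P_1\times P_2})$. It is $\Sigma_1$-smooth, by Lemma \ref{smooth} for $T=P_2$ and $T=P_2\setminus E$. For $C$ closed in $P_1$ we have $H^*_C(P_1,\G_E)=H^*_{C\times E}(P_1\times P_2,\G)$. So Proposition \ref{model} lets us replace compact supports in the first factor by supports in $A_1$. Pass to the limit over compact $E$, and then argue in the same way in the second factor. We obtain
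\begin{equation}\label{compact}
H^*_c(P_1\times P_2,\G)\simeq H^*_{A_1\times A_2}(P_1\times P_2,\G)\simeq H^*_c(L_1\times L_2,\G).
\end{equation}

The isomorphisms \eqref{ordinary} and \eqref{compact}, like those of Proposition \ref{model}, are built from restrictions and enlargements of supports which do not depend on $n$. They commute with external products and with change of coefficients. By Lemma \ref{push}, we are reduced to the compact sets $\tau_j^{-1}(K_j)$ and to the locally closed sets $\tau_j^{-1}(L_j)$. Their compactly supported cohomology is finite by Proposition \ref{finite} and its proof, so (M2) applies.
\end{proof}

\subsection{Statement of the main theorem}

\begin{theo}\label{main}
Let $k$ be any complete non-Archimedean field. Let $U$ be either a semi-algebraic subset of $\X^{an}$, where $\X$ is separated of finite type over a $k$-affinoid algebra, or a locally semianalytic subset of a compact good $k$-analytic space. Let $d$ be the dimension of the ambient analytic space. There are an integer $B$ and an open subgroup $J\subset I_k$ such that the following holds for all $n$ and $\ell$ invertible in $\tilde k$.
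\begin{enumerate}
\item The group $H^i_?(\ov U,\Zn)$ has order at most $n^B$, the module $H^i_?(\ov U,\Zl)$ is generated by $B$ elements, and $\dim H^i_?(\ov U,\Ql)\le B$. The action of $G_k$ on them is continuous, and they vanish for $i>2d$.
\item Let $0\le i\le2d$ and $h=\min(i,2d-i)$. For $\sigma_0,\dots,\sigma_h\in J$ and $\Lambda=\Zn$, $\Zl$ or $\Ql$,
\[(\sigma_0-1)\cdots(\sigma_h-1)=0\quad\text{on }H^i_?(\ov U,\Lambda).\]
\item If $V$ is a second such set, the external product is an isomorphism of Galois modules
\[\bigoplus_{i+j=q}H^i_?(\ov U,\Ql)\otimes H^j_?(\ov V,\Ql)\simeq H^q_?(\ov{U\times V},\Ql).\]
\end{enumerate}
\end{theo}

\begin{proof}
Lemma \ref{present}(2) reduces the first case to the second. Then (1) is Proposition \ref{finite} together with \S\ref{adic}. Assertion (2) is Proposition \ref{monodromy} and a passage to the limit, and (3) is Proposition \ref{kunneth}.
\end{proof}

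\section{Sharpness of the statements}

\begin{rem}\label{optimal}
The exponent $h+1$ cannot be lowered for any $0\le i\le2d$. Let $E$ be a Tate curve over a discretely valued field, and $U=(E^d)^{an}$. Every open subgroup of $I_k$ contains an element $\sigma$ which acts on $H^1(\ov E,\Ql)$ by a unipotent Jordan block of size $2$. In the K\"unneth decomposition of $H^i(\ov U,\Ql)$, take $h$ factors in degree $1$. Take the others in degree $0$ if $i\le d$, and in degree $2$ if $i>d$. This summand is a Tate twist of $H^1(\ov E,\Ql)^{\otimes h}$, on which $(\sigma-1)^h\ne0$.
\end{rem}

\begin{rem}\label{noLES}
The long exact sequence of \cite[Theorem 5.14(2)]{Mar} does not extend to all semi-algebraic sets. In the affine plane, let $V=\{x\ne0\}$, let $F$ be the origin, and let $U=V\cup F$. Then $V$ is open in $U$. The set $\ov U$ is connected and not compact, so $H^0_c(\ov U,\Ql)=0$. Since $V=(\mathbb G_m\times\mathbb A^1)^{an}$, we have $H^1_c(\ov V,\Ql)=0$. But $H^0_c(\ov F,\Ql)=\Ql$, so no sequence $H^0_c(\ov U)\to H^0_c(\ov F)\to H^1_c(\ov V)$ is exact.
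\end{rem}

\begin{rem}
We do not treat general subanalytic sets, which our method does not present in the form $\tau^{-1}(P)$. Nor do we prove the exponent in (2) for compact spaces which are not good, since Lemma \ref{cutoff} needs affinoid neighbourhoods.
\end{rem}

\end{document}
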